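\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Stab}{Stab}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On growth in $\SL(\F_p)$: a short proof with exponent $\frac1{11}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof that a symmetric generating set $A$ of
$\SL(\F_p)$ satisfies either $A^3=\SL(\F_p)$ or
$|A^3|\ge\frac14|A|^{1+\frac1{11}}$. This contains the theorem of Rudnev and
Shkredov, in which the growth exponent is $\frac1{20}$. A single count of
K\H ov\'ari--S\'os--Tur\'an type, valid for every value of the trace, does the
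work of both the Larsen--Pink inequality for conjugacy classes and escape from
subvarieties.
\end{abstract}

\section{Introduction and main result}

Much of what is known about diameters and expansion in finite matrix groups
rests on the principle that generating sets grow under multiplication. The notes
\cite{Hnotes} and the book \cite{Tao} describe the subject and its applications.
It starts with a theorem of Helfgott \cite{H}.

\begin{theorem}[Helfgott]\label{t:helfgott}
There are absolute constants $\delta>0$ and $k$ such that every generating set
$A$ of $\SL(\F_p)$ satisfies $|A^3|\ge|A|^{1+\delta}$ or
$(A\cup A^{-1}\cup\{1\})^k=\SL(\F_p)$.
\end{theorem}

Here $p$ is a prime, $1$ is the identity matrix, and $A^k$ is the set of products
of $k$ elements of $A$. We call $A$ \emph{symmetric} if $A=A^{-1}$, and we do not
assume that $1\in A$. The letter $K$ always denotes the ratio $|A^3|/|A|\ge1$.

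The first explicit exponent is due to Kowalski \cite{Ko}, who showed that a
symmetric generating set with $1\in A$ and $A^3\ne\SL(\F_p)$ has
$K\gg|A|^{1/1512}$. Rudnev and Shkredov \cite[Theorem 2]{RS} reworked his argument
and proved $K\gg|A|^{1/20}$ for all symmetric generating sets with
$A^3\neq\SL(\F_p)$ whose size exceeds an absolute constant. In the other
direction, Button and Roney-Dougal \cite{BR} showed that the exponent cannot
exceed $(\log_27-1)/6$, which is about $0.3$.

Our purpose is to give a simpler proof of the Rudnev--Shkredov theorem. The proof
also yields a better exponent and an explicit constant, with no condition on $|A|$.

\begin{theorem}\label{t:main}
Let $A$ be a symmetric generating set of $\SL(\F_p)$ and $K=|A^3|/|A|$. Then
\[
A^3=\SL(\F_p)\qquad\text{or}\qquad K\ge\tfrac14|A|^{\frac1{11}}.
\]
\end{theorem}

We keep the outline of \cite{Ko,RS}, which comes from Helfgott \cite{H,H3},
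Pyber and Szab\'o \cite{PS}, and Breuillard, Green and Tao \cite{BGT}. If $A$ does
not grow, then short products of its elements meet each conjugacy class in few
points. Hence the centraliser of a short product contains many elements of $A^2$.
A \emph{pivot} argument spreads this property to all conjugates of one
centraliser. This makes $A^2$ large, and large sets are handled by
quasirandomness.

Most of the labour in \cite{Ko,RS} goes into the first of these steps and into
starting the pivot. Both papers need three computational lemmata for this:
\begin{itemize}
\item a classification of the cases in which three translates of a conjugacy class
of nonzero trace have more than two common points;
\item a cube-root bound for the intersection of $A$ with a line, obtained by
analysing a product of three lines;
\item an escape lemma, which finds an element of trace other than $0,\pm2$ by a
case analysis.
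\end{itemize}

None of the three is needed here. Let $X$ be a set of matrices of equal trace.
Following Larsen and Pink \cite{LP}, the papers \cite{Ko,RS} bound $|X|$ by mapping
triples of elements of $X$ to pairs of elements of $X^{-1}X$ or $XX$. We instead
join $a\in A$ to $z\in AX$ whenever $az\in X$. This bipartite graph has $|A||X|$
edges, and each edge imposes a \emph{linear} equation on $z$. Three such equations
and $\det z=1$ usually have at most two solutions, so the counting argument of
K\H ov\'ari, S\'os and Tur\'an \cite{KST} applies, as it does to Brown's graph of
spheres \cite{Brown}.

There is no need to classify the exceptional triples. They are controlled by
two-dimensional linear spaces of matrices, and for these an easy square-root bound
is enough. The count works for every trace. So trace $0$ needs no separate
treatment, and the cases of trace $\pm2$ give escape in one line. The exponent
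improves because the pivot produces a set $X\subseteq A^6$, for which $AX$ lies in
$A^7$, whereas $X^{-1}X$ is only known to lie in $A^{12}$.

Everything we use beyond undergraduate algebra is proved below. We do not discuss
the other results of \cite{RS}, on diameters and on the affine group.

\section{Growth in $\SL(\F_p)$}

From now on $\F=\F_p$, $G=\SL(\F)$, and $A$ is a symmetric generating set of $G$.
We have $|G|=p(p^2-1)$. Theorem \ref{t:main} is trivial when $|G|\le4^{11}$, so we
assume that $p\ge5$.

\subsection{Background}

Let $M$ be the four-dimensional space of $2\times2$ matrices over $\F$. The
bilinear form $\tr(xy)$ on $M$ is nondegenerate. A \emph{plane} is a
two-dimensional linear subspace of $M$. Multiplication by an element of $G$, on
either side, takes planes to planes. Two elements of $G$ are linearly dependent
only if they agree up to sign.

Let $g\in G$ be \emph{non-central}, that is, $g\ne\pm1$. Then $v,gv$ is a basis of
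$\F^2$ for some vector $v$, and a matrix commuting with $g$ is determined by its
value at $v$. Hence the matrices commuting with $g$ form the plane $\F1+\F g$, and
the stabiliser of $g$ under conjugation is
\[
\Stab(g)=G\cap(\F1+\F g).
\]
We reserve the word \emph{centraliser} for these subgroups, with $g$ non-central.
We need three facts about them.

\begin{enumerate}
\item[(a)] \emph{Distinct centralisers meet in $\{\pm1\}$.} Indeed, if
$h\in\Stab(g)$ is non-central, then $1,h$ span the same plane as $1,g$, so
$\Stab(h)=\Stab(g)$.

\item[(b)] \emph{No centraliser is normal in $G$.} For each $\beta\in\F$ the
equation $\det(\alpha1+\beta g)=1$ is a monic quadratic in $\alpha$, so
$|\Stab(g)|\le2p$. Hence $g$ has at least $(p^2-1)/2>2p$ conjugates, and they do
not all lie in $\Stab(g)$.

\item[(c)] \emph{If $\tr g\ne\pm2$, then $\Stab(g)$ has at least $(p^2-1)/4$
conjugates.} Over the algebraic closure, $g$ is diagonal in some basis, and so is
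all of $\Stab(g)$. At most two diagonal matrices of determinant $1$ have a given
trace. So each conjugate of $\Stab(g)$ contains at most two conjugates of $g$, and
by the proof of (b) there are at least $(p^2-1)/2$ of these to be covered.
\end{enumerate}

\subsection{Lemmata}

Two of our four lemmata are standard. The first is Ruzsa's inequality; see, e.g.,
\cite[Lemma 2.2]{H}.

\begin{lemma}\label{l:ruzsa}
For $k\ge3$ one has $|A^k|\le K^{k-2}|A|$.
\end{lemma}

\begin{proof}
For each $y\in A^{k+1}$ fix a factorisation $y=uv$ with $u\in A^2$ and
$v\in A^{k-1}$. The map $(y,a)\mapsto(ua,a^{-1}v)$ from $A^{k+1}\times A$ to
$A^3\times A^k$ is injective, since the image determines $y$, then $u$, then $a$.
Thus $|A^{k+1}|\le K|A^k|$, and we conclude by induction from $k=3$.
\end{proof}

The second is a form of the quasirandomness argument of Gowers \cite{Go}, Nikolov
and Pyber \cite{NP}, and Babai, Nikolov and Pyber \cite{BNP}. We state it so that
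no division into ranges of $|A|$ is needed later.

\begin{lemma}\label{l:large}
If $A^3\ne G$, then
\[
\frac1K\le\Big(\frac2{p-1}\Big)^{\frac13}+\frac{2p(p+1)}{|A^2|}.
\]
\end{lemma}

The next lemma is a crude relative of the cube-root bounds for tori in \cite{H}
and for lines in \cite[Lemma 3.15]{Ko} and \cite{RS}. Its proof multiplies two
copies of a set rather than three, and so involves no matrix computation.

\begin{lemma}\label{l:plane}
Every plane contains at most $m:=\sqrt{2K|A|}$ elements of $A$.
\end{lemma}

Note that $m\ge2$, because $G$ is not cyclic and so $|A|\ge2$. The last lemma is
our substitute for the Larsen--Pink inequality.

\begin{lemma}[Main lemma]\label{l:main}
Let $X\subseteq G$ consist of non-central elements, all of the same trace. Then
\[
|X|\le2|AX|^{\frac23}+8|AX|\sqrt{K/|A|}.
\]
\end{lemma}

\subsection{Proofs}

We first deduce the main lemma from Lemma \ref{l:plane} and prove the theorem.
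The proofs of Lemmata \ref{l:large} and \ref{l:plane}, which are independent of
these arguments, come last.

\subsubsection*{Proof of Lemma \ref{l:main}}

Let $\tau$ be the common trace. For $z\in AX$ put $A_z=\{a\in A:\ az\in X\}$.
Since $A$ is symmetric, each pair $(a,x)\in A\times X$ corresponds to exactly one
$z=a^{-1}x\in AX$, and so
\begin{equation}\label{e:edges}
\sum_{z\in AX}|A_z|=|A||X|.
\end{equation}
Call a triple $(a_1,a_2,a_3)$ of elements of $A_z$ \emph{rigid for $z$} if it is
linearly independent and the matrices $a_1z$, $a_2z$ have no common eigenvector in
$\F^2$. We count rigid triples in two ways.

\medskip
\emph{A triple is rigid for at most two elements $z$.} (This is the only part of
Pink's classification \cite[Lemma 3.14]{Ko} for which we need an analogue.)
Suppose that it is rigid for $z_0$. Every $z$ for which it is rigid satisfies
\[
\tr(a_1z)=\tr(a_2z)=\tr(a_3z)=\tau,\qquad\det z=1.
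\]
The three linear equations are independent. So their solutions in $M$ form a line
$\{z_0(1+t\nu):\ t\in\F\}$, where $\nu\ne0$ and $\tr(a_iz_0\nu)=0$ for each $i$. On
this line the equation $\det z=1$ reads
\[
t\tr\nu+t^2\det\nu=0.
\]
If it had three roots, then $\tr\nu=\det\nu=0$, so that
$\nu=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ in some basis of
$\F^2$. In that basis $\tr(x\nu)$ is the lower left entry of $x$. Thus $a_1z_0$ and
$a_2z_0$ would both be upper triangular, and would share an eigenvector, contrary
to rigidity.

\medskip
\emph{At least $r(z)^3$ triples are rigid for $z$, where
$r(z)=\max\{|A_z|-5m,\,0\}$.} Choose any $a_1\in A_z$. The non-central matrix
$a_1z$ has at most two eigenvectors $v$, up to scaling. An element of $X$ that
shares $v$ has an eigenvalue $\lambda$ on it with $\lambda^2-\tau\lambda+1=0$, so
there are at most four possible pairs $(v,\lambda)$. In a basis beginning with
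$v$, the elements $x\in G$ with $xv=\lambda v$ are the matrices
\[
\begin{pmatrix}\lambda&t\\0&\lambda^{-1}\end{pmatrix},\qquad t\in\F,
\]
and these lie in one plane $W$. If $a_2z$ is one of them, then $a_2$ lies in the
plane $Wz^{-1}$. By Lemma \ref{l:plane}, therefore, at most $4m$ elements
$a_2\in A_z$ are such that $a_2z$ shares an eigenvector with $a_1z$. Excluding
$\pm a_1$ as well leaves at least $|A_z|-5m$ choices of $a_2$. Finally, $a_3$ need
only avoid the plane spanned by $a_1$ and $a_2$, which leaves at least $|A_z|-m$
choices.

\medskip
The two counts give $\sum_zr(z)^3\le2|A|^3$. By \eqref{e:edges} and H\"older's
inequality,
\[
|A||X|\le\sum_{z\in AX}r(z)+5m|AX|\le2^{\frac13}|A||AX|^{\frac23}+5m|AX|.
\]
Divide by $|A|$ and use $5m\le8\sqrt{K|A|}$. \qed

\subsubsection*{Proof of Theorem \ref{t:main}}

Suppose, for a contradiction, that $A^3\ne G$ and $|A|>(4K)^{11}$. Then
\[
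|A|^{\frac13}>160K^{\frac{11}3}\qquad\text{and}\qquad
|A|^{\frac12}>2048K^{\frac{11}2}.
\]
Let $k\ge2$, and let $X\subseteq A^k$ consist of non-central elements of equal
trace. Lemma \ref{l:ruzsa} gives $|AX|\le K^{k-1}|A|$, so by Lemma \ref{l:main}
\[
\frac{|X|}{|A|}\le\frac{2K^{\frac{2k-2}3}}{|A|^{\frac13}}
+\frac{8K^{k-\frac12}}{|A|^{\frac12}}
\le\frac{K^{\frac{2k-13}3}}{80}+\frac{K^{k-6}}{256}.
\]
As $\frac1{80}+\frac1{256}<\frac1{60}$, we obtain
\begin{equation}\label{e:class}
|X|\le\frac{|A|}{60}\ \text{ if }X\subseteq A^6,\qquad
|X|\le\frac{|A|}{60K}\ \text{ if }X\subseteq A^4.
\end{equation}

\emph{Centralisers are rich.} Let $g$ be non-central and
$X=\{aga^{-1}:\ a\in A\}$. Some fibre of the map $a\mapsto aga^{-1}$ from $A$ to
$X$ has at least $|A|/|X|$ elements. If $a_0$ is one of them, then
$a_0^{-1}a\in A^2\cap\Stab(g)$ for every $a$ in that fibre. So \eqref{e:class} gives
\begin{equation}\label{e:rich}
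|A^2\cap\Stab(g)|\ge60\ \text{ if }g\in A^4,\qquad
|A^2\cap\Stab(g)|\ge60K\ \text{ if }g\in A^2.
\end{equation}

\emph{Escape.} Since $1\in A^2$, we have $A^2\subseteq A^4$. By \eqref{e:class},
at most $2+|A|/30<|A^2|$ elements of $A^2$ have trace $\pm2$. Hence there is
$g_0\in A^2$ with $\tr g_0\ne\pm2$.

\medskip
\emph{Pivot.} Borrowing a term from \cite{BGT}, call a centraliser $T$
\emph{involved} if it contains a non-central element $g\in A^2$. In that case
$T=\Stab(g)$ by (a). For $a\in A$, the group $aTa^{-1}$ is the centraliser of
$aga^{-1}\in A^4$, so it is involved too, by the first bound in \eqref{e:rich}.
Since $A$ generates $G$, all conjugates of $\Stab(g_0)$ are involved.

By (c) there are at least $(p^2-1)/4$ of these conjugates. By the second bound in
\eqref{e:rich}, each contains at least $60K-2$ non-central elements of $A^2$, and
by (a) no such element is counted twice. Therefore
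\[
|A^2|\ge\tfrac14(p^2-1)(60K-2)\ge14K(p^2-1).
\]
The last term in Lemma \ref{l:large} is now at most
$\frac{p}{7K(p-1)}\le\frac1{2K}$, and the lemma gives $(2K)^3\ge(p-1)/2$. Hence
$p\le(4K)^3$ and $|A|<p^3\le(4K)^9$, a contradiction. \qed

\subsubsection*{Proof of Lemma \ref{l:large}}

We use the eigenvalue multiplicity argument of Sarnak and Xue \cite{SX}, together
with the bound of Frobenius on the dimension of a representation of $G$.

Put $d=(p-1)/2$, and let $P$ act on complex functions on $G$ by
$Pf(x)=\sum_{a\in A}f(ax)$. Its matrix is symmetric, with entries $0$ and $1$, and
$\tr P^2=|G||A|$. It multiplies constants by $|A|$ and preserves the space $V$ of
functions with zero sum.

Let $E$ be an eigenspace of $P$ on $V$, with eigenvalue $\mu$. The group $G$ acts
on $E$ by right translations. This action is nontrivial, as $E$ contains no
nonzero constant. The conjugates of
$u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate $G$, so $u$
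acts nontrivially, and some $p$th root of unity $\zeta\ne1$ is an eigenvalue of $u$
on $E$. For $t\in\F\setminus\{0\}$, the matrix $\mathrm{diag}(t,t^{-1})$ conjugates
$u$ to $u^{t^2}$. So the $d$ distinct numbers $\zeta^{t^2}$ are all eigenvalues of
$u$ on $E$. Thus $\dim E\ge d$, and
\[
d\mu^2\le\tr P^2=|G||A|.
\]

Let $B\subseteq G$ be nonempty. Write its indicator function as $1_B=|B|/|G|+f$,
where $f\in V$ and $\|f\|_2^2\le|B|$. The function $P1_B$ is supported on $AB$ and
has sum $|A||B|$. By the Cauchy--Schwarz inequality and the bound on $\mu$,
\[
\frac{|A|^2|B|^2}{|AB|}\le\|P1_B\|_2^2\le\frac{|A|^2|B|^2}{|G|}+\frac{|G||A||B|}{d},
\]
that is,
\begin{equation}\label{e:mix}
\frac1{|AB|}-\frac1{|G|}\le\frac{|G|}{d|A||B|}.
\end{equation}

Take $x\notin A^3$. Then $xA$ is disjoint from $A^2$, so $|G|-|A^2|\ge|A|$. For
$B=A$ the left side of \eqref{e:mix} is therefore at least $|A|/|G|^2$, and we get
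$|A|/|G|\le d^{-1/3}$. Now take $B=A^2$ in \eqref{e:mix} and multiply by $|A|$:
\[
\frac1K\le\frac{|A|}{|G|}+\frac{|G|}{d|A^2|}
\le d^{-\frac13}+\frac{2p(p+1)}{|A^2|}.
\]
This is the required bound. \qed

\subsubsection*{Proof of Lemma \ref{l:plane}}

Let $W$ be a plane and $S=A\cap W$. We may assume that $|S|>2$, so that $S$
contains linearly independent elements $s_0,s_1$. With $g=s_0^{-1}s_1$ we have
$W=s_0(\F1+\F g)$, so $S$ lies in the coset $s_0T$ of the centraliser $T=\Stab(g)$.
By (b), and since $A$ generates $G$, there is $a\in A$ with $aTa^{-1}\ne T$.

Consider the map $(s,t)\mapsto sat^{-1}$ from $S\times S$ to $A^3$. If $(s,t)$ and
$(s',t')$ have the same image, then by (a)
\[
s'^{-1}s=a(t'^{-1}t)a^{-1}\in T\cap aTa^{-1}=\{\pm1\},
\]
so $(s',t')=\pm(s,t)$. Hence $|S|^2\le2|A^3|=m^2$. \qed

\begin{remark}
Theorem \ref{t:main} holds, with the same constants, over every finite field
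$\F_q$. Primality was used only to show that $\dim E\ge d$. Over $\F_q$, the group
of upper unitriangular matrices acts nontrivially on $E$, so one of its nontrivial
characters $\psi$ occurs in $E$. Conjugating by diagonal matrices shows that all
the characters $x\mapsto\psi(t^2x)$, $t\ne0$, occur. There are at least $(q-1)/2$
of them.
\end{remark}

\end{document}
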